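\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\EM}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\vv}{\bar v^{\mathrm{v}}}
\newcommand{\vc}{\bar v^{\mathrm{c}}}

\title{The speed of the tagged particle on Galton--Watson trees: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
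We consider the simple exclusion process in equilibrium on a supercritical augmented Galton--Watson tree without leaves, and follow a particle started at the root. A theorem of Gantert and Schmid states that this particle has a deterministic positive speed, and gives its value. We show that the value is incorrect. In the variable speed model it is too large for every offspring distribution and every density in $(0,1)$. In the constant speed model it is already too large on regular trees. For both models, we give a short proof that the speed exists, is deterministic and is positive, and we derive a corrected formula.
\end{abstract}

\noindent\textbf{Keywords:} Exclusion process, tagged particle, Galton--Watson tree, mass transport\\
\textbf{AMS subject classification:} 60K35, 60K37

\section{Introduction}

In the simple exclusion process, particles move on a graph as random walks which may only enter vacant sites. A single walker on a supercritical Galton--Watson tree escapes at linear speed, and one may ask how much it is slowed down by a positive density of other particles. Gantert and Schmid \cite{GS} study this question for two choices of jump rates. Their main theorem asserts a law of large numbers for the distance of a \textbf{tagged particle} from the root, with an explicit positive limit. For symmetric rates and density $\rho$, their limit is $1-\rho$ times the speed of a single walker.

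That theorem cannot be proved as stated, because the explicit limits are false at positive density. The intuitive reason is that the tagged particle leaves a vacancy behind whenever it jumps, which favors a step back. We give a rigorous disproof. We also prove the remaining assertions under the original hypotheses: the limit exists, it is deterministic and positive, and it has the stated value at density zero. The formula which replaces the published ones is exact, but not explicit in the offspring distribution.

The proofs rest on two observations. First, a function which is constant along the dynamics is exchangeable within each branch at the tagged particle, and is therefore constant. This replaces the extremality theorem, the particle rearrangements and the regeneration structure used in \cite{GS}. Second, the distance between two sites of a tree counts the edges separating them. The mean displacement is thus a quadratic form, evaluated at the indicator of one side of an edge. A martingale decomposition of this form shows that the speed is positive, and a test function shows that it lies below the published value.

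\subsection{Outline of the paper}

The model, the results and the related literature are described in the rest of this section. Section~\ref{sec:trees} contains the facts about the tree that we need, and Section~\ref{sec:stat} provides a reversible measure. We prove in Section~\ref{sec:erg} that the speed exists and is deterministic, and in Section~\ref{sec:pos} that it is positive. In Section~\ref{sec:speed}, we derive the corrected formula, disprove the published ones and locate the error. Open problems are listed in Section~\ref{sec:open}. No result of \cite{GS} is assumed. Besides textbook tools, we only use Kingman's subadditive ergodic theorem.

\subsection{The model}

Let $Z$ be a random variable with values in $\{1,2,\dots\}$ and mean $\mathfrak m\in(1,\infty)$. In the \textbf{augmented Galton--Watson tree} $(T,o)$, the numbers of children are independent, distributed as $Z+1$ at the root $o$ and as $Z$ elsewhere. We write $d$ for the graph distance, $|x|=d(o,x)$ and $B_r=\{x:|x|\le r\}$. The \textbf{branches} at a site $x$ are the components of $T\setminus\{x\}$. Set
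\[
\ell:=\E\Big[\frac{Z-1}{Z+1}\Big]=1-2\,\E\Big[\frac1{\deg(o)}\Big]>0 .
\]

A particle at $x$ jumps to each vacant neighbor at rate $1/b(x)$, where $b(x)=1$ in the \textbf{variable speed model} and $b(x)=\deg(x)$ in the \textbf{constant speed model}. A \textbf{state} is a pair $s=(x,\eta)$ of a site $x$, the position of the tagged particle, and a configuration $\eta\in\{0,1\}^{V(T)}$ with $\eta(x)=1$.

We use the graphical construction. The directed edges $(y,z)$ carry independent Poisson clocks of rate $1/b(y)$. At a ring, a particle at $y$ moves to $z$ if $z$ is vacant. Let $\sigma_t=(X_t,\eta_t)$ be the state at time $t$, and let $\sigma^r_t=(X^r_t,\eta^r_t)$ be the state obtained by using only the clocks inside $B_r$. The following standard fact is proved in the appendix.

\begin{proposition}\label{pro:exist}
For almost every $T$, the clocks define a Markov process $(\sigma_t)_{t\ge0}$ in which the tagged particle jumps finitely often in bounded time. For every initial state, time $t$ and site $y$, almost surely $X^r_t=X_t$ and $\eta^r_t(y)=\eta_t(y)$ for all large $r$.
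\end{proposition}

Fix $\alpha\in[0,\infty)$ and put
\[
q(y):=\frac1{1+\alpha b(y)},\qquad \bar q:=\E[q(o)] .
\]
Under the \textbf{Palm measure} $\nu_x$, the site $x$ is occupied and the sites $y\ne x$ are independently vacant with probability $q(y)$. In the variable speed model we write $q\equiv1-\rho$, so that the density $\rho$ ranges over $[0,1)$.

Given $T$, let $P_s$ be the law of the process started in the state $s$, and let $P_x:=\int P_{(x,\eta)}\,\nu_x(\mathrm d\eta)$. The corresponding expectations are $E_s$ and $E_x$. Under $\P$, we sample $T$ and then run the process according to $P_o$. Thus ``$\P$-almost surely'' means ``$P_o$-almost surely for almost every tree''.

\subsection{Main results}

The assertion of \cite[Theorem 1.2]{GS} is that $|X_t|/t$ converges $\P$-almost surely to
\begin{equation}\label{eq:claimed}
\vv:=(1-\rho)\,\ell\,\Big(\E\Big[\frac1{Z+1}\Big]\Big)^{-1}
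\quad\text{and}\quad
\vc:=\E\Big[\frac{Z-1}{Z+1}\,\frac1{\alpha(Z+1)+1}\Big]
\end{equation}
in the variable and the constant speed model, respectively. The correct statement is as follows.

\begin{theorem}\label{thm:LLN}
In both models, for all $\rho\in[0,1)$, respectively $\alpha\in[0,\infty)$, there is a constant $v\in(0,\infty)$ such that
\[
\lim_{t\to\infty}\frac{|X_t|}t=v\qquad\P\text{-almost surely.}
\]
Let $Y$ be the neighbor of $o$ in whose branch the tagged particle eventually stays.
\begin{itemize}
\item[(i)] In the variable speed model,
\[
v=\Big(1-\rho-2\,\E\Big[\frac{1-\eta_0(Y)}{\deg(o)}\Big]\Big)\Big(\E\Big[\frac1{Z+1}\Big]\Big)^{-1}.
\]
\item[(ii)] In the constant speed model,
\[
v=\bar q-\frac2{\bar q}\,\E\Big[\frac{1-\eta_0(Y)}{\deg(o)\,(1+\alpha\deg(o))}\Big].
\]
\end{itemize}
In particular, $v=\vv$ if $\rho=0$, and $v=\vc$ if $\alpha=0$, in the respective model.
\end{theorem}

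Replacing $1-\eta_0(Y)$ by $\bar q$ turns (i) and (ii) into \eqref{eq:claimed}. So the published values treat the direction of escape as if it were a uniformly chosen neighbor. Our second result shows that this changes the answer.

\begin{theorem}\label{thm:false}
The speed $v$ has the following upper bounds.
\begin{itemize}
\item[(i)] In the variable speed model with $\rho\in(0,1)$,
\[
v\le\Big(1-\frac{\rho\ell}{2\mathfrak m}\Big)\vv<\vv .
\]
\item[(ii)] In the constant speed model with $Z\equiv\mathfrak m$ and $\alpha>0$, the same holds with $\vc$ in place of $\vv$ and $\rho=1-\bar q$.
\end{itemize}
\end{theorem}

For example, on the $3$-regular tree with $\rho=1/2$, we have $\vv=1/2$ but $v\le23/48$. Theorem~\ref{thm:false} also disproves the formula for regular trees in \cite[Theorem 1.1]{CCGS}.

\subsection{Related work}

Lyons, Pemantle and Peres \cite{LPP} showed that simple random walk on $T$ has speed $\ell$. Aldous and Lyons \cite{AL} extended this to unimodular trees, and Lemma~\ref{lem:mtp} below is their mass transport principle for Galton--Watson trees. For walks among conductances, the speed is expressed through effective conductances in \cite{GMPV,CLP}. Formulas in terms of the direction of escape, of the kind in Theorem~\ref{thm:LLN}, are known for random walks, see \cite{CLP,GH}. Our proof of positivity is modeled on the entropy proof that zero speed implies the Liouville property, see \cite{BC}, with variance in place of entropy. It ends with a degree count similar to one in \cite{CLP}. Viewing a tree metric as a squared Hilbert distance is classical, see \cite{Haa}, and Naor and Peres \cite{NP} relate such embeddings to speed.

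For the tagged particle on $\mathbb Z^d$, we refer to Saada \cite{Saa} for the law of large numbers and to Kipnis and Varadhan \cite{KV} for the central limit theorem. In that setting, it is standard to deduce ergodicity from the zero-one law of Hewitt and Savage \cite{HS}, see \cite{KLO}. Lemma~\ref{lem:const} adapts this argument. The backward correlations of a tracer are well known in physics \cite{NK}, and our test function bound is an analogue of one half of the variational formula for self-diffusion, see Spohn \cite{Spo}. The closest works are \cite{CCGS,GS}. In particular, the measure $\Q$ of Section~\ref{sec:stat} is due to Gantert and Schmid.

\section{Symmetries of the tree}\label{sec:trees}

In this section, we represent $T$ by an i.i.d.\ sequence. A measurable function of a tree together with some sites, states or trajectories is called \textbf{intrinsic} if its value is preserved by all tree isomorphisms. These need not respect the root.

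Given $T$, choose a uniform ordered pair $(x_1,x_{-1})$ of distinct neighbors of $x_0:=o$. Continue from each of them by repeatedly passing to a uniform child. This yields a path $(x_i)_{i\in\mathbb Z}$, the \textbf{spine}, which we sample under $\P$ independently of the particles, given $T$.

Deleting the edges of the spine leaves rooted trees $(T_i,x_i)$, $i\in\mathbb Z$. Up to isomorphism they are i.i.d.: the number of children of $x_i$ in $T_i$ is distributed as $Z-1$, and each child starts an independent Galton--Watson tree. Hence the law of the tree with its spine is invariant, up to isomorphism, under the reflections $i\mapsto n-i$. It is also invariant and ergodic under the shift $i\mapsto i+1$.

\begin{lemma}\label{lem:mtp}
Every intrinsic function $G\ge0$ satisfies
\begin{equation}\label{eq:mtp}
\E\Big[\frac1{\deg(o)}\sum_xG(T,o,x)\Big]=\E\Big[\frac1{\deg(o)}\sum_xG(T,x,o)\Big].
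\end{equation}
\end{lemma}

\begin{proof}
The terms with $x=o$ agree. For $n\ge1$, by the choice of the spine, the sites with $|x|=n$ contribute
\[
\E\Big[G(T,x_0,x_n)\prod_{i=1}^{n-1}(\deg(x_i)-1)\Big]
\]
to the left side. The reflection $i\mapsto n-i$ turns this into their contribution to the right side.
\end{proof}

\section{Stationarity of the process}\label{sec:stat}

We now give reversible measures, first on a fixed tree and then as seen from the tagged particle. Put $w(x):=b(x)q(x)$. Define a $\sigma$-finite measure $M$ on the states of $T$, and a probability measure $\Q$ equivalent to $\P$, by
\[
M:=\sum_xw(x)\,\delta_x\otimes\nu_x,\qquad
\frac{\mathrm d\Q}{\mathrm d\P}:=\frac{w(o)}{N\deg(o)},\qquad
N:=\E\Big[\frac{w(o)}{\deg(o)}\Big].
\]

\begin{proposition}\label{pro:rev}
Let $t\ge0$.
\begin{itemize}
\item[(i)] For almost every $T$, the pairs $(\sigma_0,\sigma_t)$ and $(\sigma_t,\sigma_0)$ have the same distribution under $\sum_xw(x)P_x$. In particular, $M$ is invariant.
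\item[(ii)] Every intrinsic $f\ge0$ satisfies $\EQ[f(T,\sigma_0,\sigma_t)]=\EQ[f(T,\sigma_t,\sigma_0)]$. In particular, the $\Q$-law of an intrinsic function of $(T,(\sigma_{t+u})_{u\ge0})$ does not depend on $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x\in A\subseteq K$ with $K$ finite. The states with tagged particle at $x$ whose occupied sites in $K$ are exactly $A$ have $M$-measure
\[
\alpha^{|A|-1}\prod_{y\in A}b(y)\prod_{y\in K}q(y),\qquad\text{where }0^0=1 .
\]
Moving any particle from $y$ to a vacant neighbor $z$ within $K$ multiplies this by $b(z)/b(y)$, which is the rate of the jump divided by the rate of its reversal. So $M$ satisfies detailed balance, and (i) holds for $\sigma^r$. That is, for sites $x,y$ and cylinder functions $g,h$,
\[
w(x)E_x[g(\eta_0)h(\eta^r_t);X^r_t=y]=w(y)E_y[h(\eta_0)g(\eta^r_t);X^r_t=x].
\]
Letting $r\to\infty$ gives (i), by Proposition~\ref{pro:exist} and bounded convergence.

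For (ii), apply \eqref{eq:mtp} to $G(T,x,y)=w(x)E_x[f(T,\sigma_0,\sigma_t);X_t=y]$, noting that $G(T,x,o)=w(o)E_o[f(T,\sigma_t,\sigma_0);X_t=x]$ by (i). The last assertion follows from the Markov property.
\end{proof}

\section{Ergodicity and the law of large numbers}\label{sec:erg}

In this section, we show that the speed exists and is deterministic.

\begin{proposition}\label{pro:lln}
There is a constant $v\in[0,\infty)$ such that $|X_t|/t\to v$ almost surely, and $\EQ[|X_n|]/n\to v$ along the integers.
\end{proposition}

The main step is the following lemma, which we use again in Section~\ref{sec:pos}.

\begin{lemma}\label{lem:const}
Almost every $T$ has the following property. If $f$ is a bounded measurable function of the state, and $f(\sigma_1)=f(\sigma_0)$ holds $P_x$-almost surely for every site $x$, then $f$ is $M$-almost everywhere constant.
\end{lemma}

\begin{proof}
Call a state $s$ good if $f(\sigma_1)=f(s)$ holds $P_s$-almost surely. By assumption, $M$-almost every state is good. Let $s$ and $s'$ be good, where $s'$ arises from $s$ by a jump from $y$ to $z$. Consider the finitely many clocks on edges incident to $y$ or $z$, during the time $[0,1]$. Condition $P_s$ on their only ring being a single ring of $(y,z)$, and condition $P_{s'}$ on none of them ringing. Both events have positive probability, and the two conditional laws of $\sigma_1$ coincide. Hence $f(s)=f(s')$. Jumps preserve $M$-null sets by detailed balance. So, for almost every state, no finite sequence of jumps changes $f$.

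Fix $x$ and put $g=f(x,\cdot)$. Exchanging the values at two adjacent sites other than $x$ is either a jump or has no effect. Thus $g$ is $\nu_x$-almost surely invariant under all finite permutations of sites which preserve each branch at $x$. Sort the sites other than $x$ into classes according to their branch and their degree. Every branch contains all descendants of some site other than $o$. Almost surely, every possible degree occurs infinitely often among the descendants of every site. So all classes are infinite.

Given $\varepsilon>0$, choose $g'$ depending on a finite set $K\not\ni x$ with $\|g-g'\|\le\varepsilon$ in $L^2(\nu_x)$. Choose a finite permutation $\pi$ which preserves each class and satisfies $\pi(K)\cap K=\emptyset$. It preserves both $\nu_x$ and $g$, while $g'$ and $g'\circ\pi$ are independent. Therefore
\[
2\operatorname{Var}(g')=\|g'-g'\circ\pi\|^2\le4\varepsilon^2 .
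\]
Letting $\varepsilon\to0$, we find that $g$ is almost surely a constant $c(x)$. A neighbor $y$ of $x$ is vacant with positive probability, and then the tagged particle can jump to it. Hence $c(x)=c(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lln}]
We work under $\Q$. Let $J_n$ be the number of jumps of the tagged particle in $(n,n+1]$. Its jump rate at time $t$ is at most $\deg(X_t)/b(X_t)$. By Proposition~\ref{pro:rev}(ii), the $J_n$ are identically distributed, with
\begin{equation}\label{eq:rate}
\EQ[J_n]\le\EQ\Big[\frac{\deg(o)}{b(o)}\Big]=\frac{\bar q}N<\infty .
\end{equation}
Kingman's theorem \cite{Kin} states the following. If a nonnegative array $(a_{j,k})_{0\le j<k}$ satisfies $a_{i,k}\le a_{i,j}+a_{j,k}$, has the same law as $(a_{j+1,k+1})$, and $a_{0,1}$ is integrable, then $a_{0,n}/n$ converges almost surely and in $L^1$. Taking $a_{j,k}=d(X_j,X_k)$, we see that $|X_n|/n$ converges in both senses to $W:=\limsup_nd(X_0,X_n)/n$. Since $J_n/n\to0$ by the Borel--Cantelli lemma, also $|X_t|/t\to W$ almost surely.

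To see that $W$ is constant, fix $c\in\mathbb R$ and consider the intrinsic function $f(T,s)=P_s(W>c)$. As $W$ is unchanged by time shifts, $f(T,\sigma_n)$ is a martingale converging to $\one_{\{W>c\}}$. Its second moment does not depend on $n$, so almost surely
\[
f(T,\sigma_0)=f(T,\sigma_1)=\one_{\{W>c\}} .
\]
For $G(T,x,y)=P_y(f(T,\sigma_1)\ne f(T,\sigma_0))$, the right side of \eqref{eq:mtp} thus vanishes. So does the left side, which means that Lemma~\ref{lem:const} applies to $f(T,\cdot)$ for almost every $T$. We obtain
\[
\one_{\{W>c\}}=P_{x_0}(W>c)=P_{x_1}(W>c)\qquad\text{almost surely.}
\]
The second equality says that $P_{x_0}(W>c)$ is invariant under the shift of the spine, so it is deterministic. Hence $\Q(W>c)\in\{0,1\}$ for every $c$.
\end{proof}

\section{Positivity of the speed}\label{sec:pos}

Our next goal is the following statement, which includes transience of the tagged particle.

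\begin{proposition}\label{pro:pos}
The constant $v$ is strictly positive.
\end{proposition}

Let $T^+$ be the branch at $o$ containing $x_1$, and let $\phi(x,\eta)=\phi(x):=\one_{\{x\in T^+\}}$. For a function $F$ of the state, which may also depend on the tree and the spine, define
\[
\D_t(F):=\EM\big[(F(\sigma_t)-F(\sigma_0))^2\big],
\qquad\text{where}\quad
\EM[\,\cdot\,]:=\E\Big[\sum_xw(x)E_x[\,\cdot\,]\Big].
\]
Note that $\D_t$ is convex and that $\D_t^{1/2}$ satisfies the triangle inequality.

\begin{lemma}\label{lem:edge}
For all $t\ge0$,
\begin{align}
\D_t(\phi)&=2N\,\EQ[|X_t|],\label{eq:key}\\
\E\big[P_{x_1}(X_t\in T^+)-P_{x_0}(X_t\in T^+)\big]&=1-2\,\E\Big[\frac{P_o(X_t\ne o)}{\deg(o)}\Big]\ \ge\ \ell .\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:mtp} to
\[
G(T,x,y)=w(x)\sum_{z\sim y}P_x\big(\text{the edge }\{y,z\}\text{ separates }X_0\text{ from }X_t\big).
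\]
Each edge has two endpoints, so $\sum_yG(T,o,y)=2w(o)E_o[|X_t|]$, and the left side of \eqref{eq:mtp} is $2N\EQ[|X_t|]$. Given $T$, the site $x_1$ is a uniform neighbor of $o$, so the right side is $\D_t(\phi)$.

For the same reason, $\E[P_{x_0}(X_t\in T^+)]=\E[P_o(X_t\ne o)/\deg(o)]$. By the reflection $i\mapsto1-i$, this also equals $\E[P_{x_1}(X_t\notin T^+)]$, which gives \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:pos}]
Put $h_k(s)=E_s[\phi(\sigma_k)]$ and $H_n=\frac1n\sum_{k=0}^{n-1}h_k$. Under each $P_x$, the sequence $(h_{n-j}(\sigma_j))_{0\le j\le n}$ is a martingale ending in $\phi(\sigma_n)$. Orthogonality of its increments and invariance of $M$ give
\[
\D_n(\phi)=\EM\big[(h_n(\sigma_0)-h_0(\sigma_0))^2\big]+\sum_{k=0}^{n-1}\EM\big[(h_k(\sigma_1)-h_{k+1}(\sigma_0))^2\big].
\]
The $n+1$ differences on the right add up to $n(H_n(\sigma_1)-H_n(\sigma_0))$. By the Cauchy--Schwarz inequality and \eqref{eq:key},
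\[
\D_1(H_n)\le\frac{n+1}{n^2}\,\D_n(\phi)\longrightarrow2Nv .
\]

Suppose that $v=0$. The functions $H_n$ take values in $[0,1]$. Hence there are finite convex combinations $\tilde H_n$ of $\{H_k:k\ge n\}$ which converge to a function $H$, almost everywhere for the $\sigma$-finite measure $\P\otimes M$ on trees with a spine and a state. Indeed, use weak compactness and Mazur's lemma in $L^2$ of an equivalent probability measure, and pass to a subsequence.

By convexity, $\D_1(\tilde H_n)\to0$. Since $M$ is invariant, the convergence to $H$ holds almost everywhere at both $\sigma_0$ and $\sigma_1$, so $\D_1(H)=0$ by Fatou's lemma. By Lemma~\ref{lem:const}, for almost every tree and spine, $H$ is $M$-almost everywhere constant.

On the other hand, \eqref{eq:gap} says that
\[
\E\Big[\int F(x_1,\cdot)\dif\nu_{x_1}-\int F(x_0,\cdot)\dif\nu_{x_0}\Big]\ge\ell>0
\]
for every $F=h_k$. This passes to convex combinations, and to $F=H$ by bounded convergence. For $F=H$ the left side is zero, a contradiction.
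\end{proof}

\section{Value of the speed}\label{sec:speed}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Propositions~\ref{pro:lln} and \ref{pro:pos} give the first assertion. In particular, $Y$ is well defined. At time $t$, the tagged particle jumps to a neighbor $y$ at rate $(1-\eta_t(y))/b(X_t)$. Compensating these jumps, and then exchanging the times $0$ and $t$ by Proposition~\ref{pro:rev}(ii), we get
\begin{align*}
\EQ[|X_n|]&=\int_0^n\EQ\Big[\sum_{y\sim X_t}\frac{1-\eta_t(y)}{b(X_t)}\big(d(y,X_0)-d(X_t,X_0)\big)\Big]\dif t\\
&=\int_0^n\EQ\Big[\sum_{y\sim o}\frac{1-\eta_0(y)}{b(o)}\big(d(y,X_t)-d(o,X_t)\big)\Big]\dif t .
\end{align*}
All terms are integrable by \eqref{eq:rate}. For large $t$, we have $d(y,X_t)-d(o,X_t)=1-2\cdot\one_{\{y=Y\}}$. Dividing by $n$ and using dominated convergence yields
\[
Nv=\E\Big[\frac{q(o)}{\deg(o)}\sum_{y\sim o}(1-\eta_0(y))\Big]-2\,\E\Big[\frac{q(o)}{\deg(o)}(1-\eta_0(Y))\Big].
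\]
The first term is $\E[q(x_0)q(x_1)]=\bar q^{\,2}$. In the variable speed model, $q\equiv1-\rho$ and $N=(1-\rho)\E[1/(Z+1)]$, which gives (i). In the constant speed model, $N=\bar q$, which gives (ii). At density zero, $\eta_0(Y)=0$ and $\bar q=1$, so these formulas reduce to \eqref{eq:claimed}.
\end{proof}

For the upper bound, we consider the variable speed model. Its Dirichlet form on a given tree is
\[
\mathcal E(F):=\frac12\int\sum_{s'}(F(s')-F(s))^2\,M(\mathrm ds),
\]
where $s'$ runs over the states obtained from $s$ by one jump.

Let $u_n(x)$ be the expected value of $\phi$ at the first site outside $B_n$ visited by a simple random walk from $x$. For $n\ge1$ and a constant $\beta\in[0,1]$, our test function is
\begin{equation}\label{eq:test}
F(x,\eta):=u_n(x)+\beta\,\one_{\{x=o\}}\,(\rho-\eta(x_1)).
\end{equation}
The first term alone would give the bound $\vv$. The second term accounts for the effect of a vacancy next to the tagged particle.

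\begin{lemma}\label{lem:test}
The function $F$ in \eqref{eq:test} satisfies $Nv\le\E[\mathcal E(F)]$.
\end{lemma}

\begin{proof}
Let $r\ge1$. If the tagged particle starts outside $B_r$, then $F(\sigma^r_t)$ is constant in time. Otherwise, the restriction of $\sigma^r$ to $B_r$ is a finite Markov chain, reversible for the corresponding marginal of $M$. Write $L_r$ for its generator. Since $1-e^{-t\lambda}\le t\lambda$, the spectral theorem gives
\[
\sum_xw(x)E_x\big[(F(\sigma^r_t)-F(\sigma_0))^2\big]
=2\langle F,(1-e^{tL_r})F\rangle\le2t\langle F,-L_rF\rangle\le2t\,\mathcal E(F).
\]
Letting $r\to\infty$, we get $\D_t(F)\le2t\,\E[\mathcal E(F)]$ from Proposition~\ref{pro:exist} and Fatou's lemma.

The function $\phi-F$ is bounded by $2$ in absolute value and vanishes for $x\notin B_n$. As $M$ is invariant and $w\le1$, it follows that $\D_t(\phi-F)\le16\,\E[|B_n|]$, which is finite since $\mathfrak m<\infty$. By \eqref{eq:key} and the triangle inequality,
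\[
\big(2N\,\EQ[|X_t|]\big)^{1/2}\le\big(2t\,\E[\mathcal E(F)]\big)^{1/2}+4\,\E[|B_n|]^{1/2}.
\]
Divide by $\sqrt{2t}$ and let $t\to\infty$ along the integers, keeping $n$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Put $\kappa_n:=u_n(x_1)-u_n(x_0)$, and write $\nabla_e$ for the increment along an edge $e$, oriented away from $o$. The function $u_n$ is harmonic on $B_n$ and equals $\phi$ elsewhere. Summation by parts gives $\sum_e\nabla_eu_n\,\nabla_e(u_n-\phi)=0$. Since $\phi$ changes only across $\{x_0,x_1\}$, this reads
\begin{equation}\label{eq:energy}
\sum_e(\nabla_eu_n)^2=\kappa_n .
\end{equation}
Simple random walk on $T$ is transient, by Theorem~\ref{thm:LLN} at density zero. Hence $u_n(x)$ converges to the probability $u(x)$ that the walk from $x$ eventually stays in $T^+$. Letting $t\to\infty$ in the equality in \eqref{eq:gap} at density zero gives $\E[u(x_1)-u(x_0)]=\ell$. Therefore
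\begin{equation}\label{eq:kappa}
\lim_{n\to\infty}\E[\kappa_n]=\ell .
\end{equation}

We now compute $\mathcal E(F)$. A jump and its reversal contribute equally, so we drop the factor $1/2$ and count only jumps directed away from $o$. Recall that $w\equiv1-\rho$.
\begin{itemize}
\item[(a)] The states in which the tagged particle can jump along a given edge $e$ have measure $(1-\rho)^2$. On this set, the squared increment of $F$ has average
\[
\begin{cases}
(\kappa_n-\beta\rho)^2&\text{if }e=\{o,x_1\},\\
(\nabla_eu_n)^2+\beta^2\rho(1-\rho)&\text{if $e$ is one of the other $\deg(o)-1$ edges at $o$},\\
(\nabla_eu_n)^2&\text{otherwise.}
\end{cases}
\]
Indeed, $\eta(x_1)=0$ in the first case. In the second case, $\rho-\eta(x_1)$ has mean zero and variance $\rho(1-\rho)$.
\item[(b)] A jump of another particle changes $F$ only if the tagged particle is at $o$ and the jump leads from $x_1$ to one of its $\deg(x_1)-1$ children. For each child, these states have measure $\rho(1-\rho)^2$, and the squared increment is $\beta^2$.
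\end{itemize}
Adding up and using \eqref{eq:energy}, we obtain
\[
\frac{\mathcal E(F)}{(1-\rho)^2}=(1-2\beta\rho)\kappa_n+\beta^2\rho\,\Big(\rho+(1-\rho)(\deg(o)-1)+\deg(x_1)-1\Big).
\]
The last bracket has expectation $\rho+(2-\rho)\mathfrak m\le2\mathfrak m$. By Lemma~\ref{lem:test} and \eqref{eq:kappa},
\[
Nv\le(1-\rho)^2\big(\ell-2\beta\rho\ell+2\mathfrak m\rho\beta^2\big).
\]
Since $N\vv=(1-\rho)^2\ell$, the choice $\beta=\ell/(2\mathfrak m)$ proves (i).

If $Z\equiv\mathfrak m$, the constant speed model is the variable speed model with density $\rho=1-\bar q$, slowed down by the factor $\mathfrak m+1$. Moreover, $\vc=\vv/(\mathfrak m+1)$. So (ii) follows from (i).
\end{proof}

\begin{remark}
The earlier arguments break down at the following point. In the proof of \cite[Proposition 4.1]{GS}, which is the source of both transience and the values \eqref{eq:claimed}, one end is fixed in every tree, independently of the root. The drift relative to this end is then averaged as if it were a stationary function of the environment seen from the particle. This requires an intrinsic choice of the end, and no such choice exists. Otherwise, let $G(T,x,y)$ indicate that $y$ is the neighbor of $x$ in the direction of the end. Then \eqref{eq:mtp} would give $\E[1/\deg(o)]=\E[1-1/\deg(o)]$, that is, $\ell=0$.

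The corresponding step in \cite[Section 3]{CCGS} takes the height relative to an end to be a homomorphism from the underlying group to $\mathbb Z$. That group is generated by involutions, so every such homomorphism is zero.
\end{remark}

\section{Open problems}\label{sec:open}

We do not know a closed form for $v$ at positive density, even on regular trees. At high density, a vacancy may exchange places with the tagged particle several times across one edge, and only the parity of this number matters. Treating different vacancies as independent suggests the following asymptotics, which we have not proved.

\begin{conjecture}
In the variable speed model on the $k$-regular tree with $k\ge3$, the ratio $v/\vv$ tends to $(k-2)/k$ as $\rho\to1$.
\end{conjecture}

In the constant speed model on a non-regular tree, the direction of escape is also correlated with the degrees. Theorem~\ref{thm:false} does not compare $v$ and $\vc$ in this case.

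\begin{question}
For which offspring distributions and which $\alpha>0$ is $v<\vc$?
\end{question}

\appendix
\section{Appendix}

For completeness, we recall the percolation argument of Harris \cite{Har}, which is also used in the appendix of \cite{GS}.

\begin{proof}[Proof of Proposition~\ref{pro:exist}]
Fix $\tau>0$ with $2\tau\mathfrak m<1$. The sum $\sum_y(2\tau)^{|y|}$ has finite mean. So, for almost every $T$, we have $\sum_y(2\tau)^{d(x,y)}<\infty$ for all $x$. Call an edge open in the interval $(j\tau,(j+1)\tau]$ if one of its two clocks rings then. Edges are open independently, each with probability at most $2\tau$. Hence every open cluster has finite expected size, and almost surely all clusters in all intervals are finite.

Within one interval, each cluster evolves on its own through finitely many rings. This defines the process, measurably in the tree, the initial state and the clocks, and compatibly with isomorphisms. The Markov property follows from the independent increments of the clocks. By induction over the intervals, $X_t$ and $\eta_t(y)$ are determined by finitely many clusters. They agree with $X^r_t$ and $\eta^r_t(y)$ as soon as $B_r$ contains these clusters.
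\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.}, 12:1454--1508, 2007.

\bibitem{BC} I.~Benjamini and N.~Curien. Ergodic theory on stationary random graphs. \emph{Electron. J. Probab.}, 17, no.~93, 2012.

\bibitem{CLP} M.~Carrasco, P.~Lessa and E.~Paquette. On the speed of distance stationary sequences. arXiv:1912.12523.

\bibitem{CCGS} D.~Chen, P.~Chen, N.~Gantert and D.~Schmid. Limit theorems for the tagged particle in exclusion processes on regular trees. \emph{Electron. Commun. Probab.}, 24, no.~2, 2019. Numbering as in arXiv:1811.01035.

\bibitem{GMPV} N.~Gantert, S.~M\"uller, S.~Popov and M.~Vachkovskaia. Random walks on Galton--Watson trees with random conductances. \emph{Stochastic Process. Appl.}, 122:1652--1671, 2012.

\bibitem{GS} N.~Gantert and D.~Schmid. The speed of the tagged particle in the exclusion process on Galton--Watson trees. \emph{Electron. J. Probab.}, 25, no.~71, 2020. Numbering as in arXiv:1903.05019.

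\bibitem{GH} O.~Gurel-Gurevich and N.~Hen. Exceptional rays of invariant processes on trees. arXiv:2611.29862, 2026.

\bibitem{Haa} U.~Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50:279--293, 1979.

\bibitem{Har} T.~E. Harris. Nearest-neighbor Markov interaction processes on multidimensional lattices. \emph{Adv. Math.}, 9:66--89, 1972.

\bibitem{HS} E.~Hewitt and L.~J. Savage. Symmetric measures on Cartesian products. \emph{Trans. Amer. Math. Soc.}, 80:470--501, 1955.

\bibitem{Kin} J.~F.~C. Kingman. The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. Ser. B}, 30:499--510, 1968.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104:1--19, 1986.

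\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov Processes}. Springer, Heidelberg, 2012.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems}, 15:593--619, 1995.

\bibitem{NK} K.~Nakazato and K.~Kitahara. Site blocking effect in tracer diffusion on a lattice. \emph{Prog. Theor. Phys.}, 64:2261--2264, 1980.

\bibitem{NP} A.~Naor and Y.~Peres. Embeddings of discrete groups and the speed of random walks. \emph{Int. Math. Res. Not.}, 2008. arXiv:0708.0853.

\bibitem{Saa} E.~Saada. A limit theorem for the position of a tagged particle in a simple exclusion process. \emph{Ann. Probab.}, 15:375--381, 1987.

\bibitem{Spo} H.~Spohn. Tracer diffusion in lattice gases. \emph{J. Stat. Phys.}, 59:1227--1239, 1990.

\end{thebibliography}

\end{document}
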